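\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\dbar}{\overline\partial}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conj}{Conj}
\DeclareMathOperator{\real}{Re}

\begin{document}
\title{A GLOBAL EQUATION AND THE TOPOLOGY OF\\ COMBINATORIAL HYPERSURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
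\maketitle

\begin{abstract}
Itenberg and Shustin proved that Viro's gluing, applied to a possibly non-convex subdivision of a simplex, gives an almost complex submanifold of $\C P^n$ which has the homology and the intersection form of an algebraic hypersurface and obeys the classical restrictions in the real case. We give a short proof. The glued hypersurface is the zero set of one explicit section of $\mathcal O(d)$. A convolution makes it smooth and symplectic, its characteristic classes are given by adjunction, and a Lefschetz theorem follows by counting dimensions of strata.
\end{abstract}

\section*{Introduction}

Viro's method \cite{V1} assembles a hypersurface from algebraic pieces indexed by the cells of a subdivision of a Newton polytope. For a convex subdivision the result is isotopic to an algebraic hypersurface. The pieces also fit together when the subdivision is not convex. Itenberg and Shustin \cite{IS} called the resulting subsets of $\C P^n$ {\it combinatorial hypersurfaces}, or {\it C-hypersurfaces}, and asked how much of the topology of algebraic hypersurfaces they retain.

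We collect their answer, announced in the introduction of \cite{IS}, in one statement. An isotopy of $\C P^n$ is {\it tame} if it preserves all coordinate subspaces, and {\it equivariant} if it commutes with the complex conjugation $\conj$.

\begin{main}[Itenberg--Shustin]
Let $M$ be a C-hypersurface and $M'$ a nonsingular algebraic hypersurface, both of degree $d$ in $\C P^n$, $n\ge2$.
\begin{enumerate}
\item[(i)] An arbitrarily small tame isotopy takes $M$ to a smooth oriented submanifold $M_{sm}$ homologous to $M'$. The subbundle $TM_{sm}$ is homotopic to a field of complex hyperplanes. The complex structure of $\C P^n$ can be deformed to an orthogonal almost complex structure preserving $TM_{sm}$. For real $M$ all this is equivariant, the homotopy keeps the intersection with $T\R P^n$ fixed, and $[\R M]=d[\R P^{n-1}]$ modulo $2$.
\item[(ii)] One has $\pi_1(\C P^n\setminus M)=\Z/d$, and $M$ is simply connected for $n>2$.
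\item[(iii)] One has $H_*(M)\cong H_*(M')$. For odd $n$ the intersection forms are isomorphic, and for $n=3$ the manifolds are homeomorphic.
\item[(iv)] If the subdivision is convex (Viro), or if $n=2$, then $M$ is tame isotopic to an algebraic hypersurface. In the convex real case the isotopy is equivariant.
\item[(v)] A real $M$ satisfies the generalized Harnack inequalities, the Gudkov--Rokhlin and Gudkov--Krahnov--Kharlamov congruences and, for $n=3$, the Comessatti inequalities (Theorems \ref{harnack}--\ref{comessatti}). For $n=2$, $M_{sm}$ is a flexible curve.
\end{enumerate}
\end{main}

The proof in \cite{IS} analyzes the pieces near each face, smooths their union along specially constructed normal fields, and reaches an almost complex structure through a chain of bundle isotopies. It then dilates the subdivision until it has a convex refinement. By Viro's theorem a ramified covering of $M$ is isotopic to an algebraic hypersurface, and the invariants are brought down to $M$ one at a time, the signature by the $G$-signature theorem for $(\Z/p)^n$.

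We replace these steps by three observations.
\begin{itemize}
\item $M$ is the zero set of the section $f=\sum A_a\lam_a(x)e^{i\pair a\theta}$ of $\mathcal O(d)$, where $\lam$ inverts the moment maps of the cells. One elementary inequality controls $\lam$.
\item Mollifying $\lam$ gives a smooth section with $|\dbar f_\eps|<|\partial f_\eps|$ on its zero set. This yields (i) and all characteristic classes, and shows in addition that $M_{sm}$ is symplectic.
\item Over a $k$-dimensional cell of the subdivision lies a stratum of codimension $\ge n-k$, which is built from its intersection with $M$ by attaching cells of dimension $\ge k$. So $\C P^n$ is built from $M$ by attaching cells of dimension $\ge n$.
\end{itemize}
Viro's theorem is needed only for (iv), and it follows from the same inequality.

We know of no proof of the whole theorem other than the original one. For $n=2$, Itenberg and Shustin \cite{IS2} showed that the gluing produces pseudo-holomorphic curves. For unimodular triangulations, Brugall\'e, L\'opez de Medrano and Rau \cite{BLR} proved a combinatorial Lefschetz theorem and bounded the individual Betti numbers of $\R M$.

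Several of our ingredients are borrowed. The view of Viro's construction as a degeneration of weighted toric varieties comes from \cite{GKZ}; see also \cite{GSZ}. Inequality (\ref{dikin}) is a form of the Dikin--Stewart bound for weighted least squares \cite{St,VL}. The criterion $|\dbar f|<|\partial f|$ is Donaldson's \cite{Do}, and Abouzaid \cite{Ab} applied it to patchworking with convex triangulations. Lemma \ref{torus} is a version of a known theorem \cite{Ok}, proved by the usual twisted Morse theory (cf.\ \cite{ET}). The central meridian in Corollary \ref{pi} is used as in Nori \cite{No}, and the flips in Corollary \ref{curves} are Lawson's \cite{La}. The deduction of (v) from the complex results is classical and is the same as in \cite{IS}.

Section 1 contains the equation and its stability under perturbation. Section 2 proves (i)--(iv), and Section 3 proves (v).

\section{The equation of a C-hypersurface}

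\subsection{Notation and definitions}

Put $T=\{x\in\R_+^{n+1}:x_0+\dots+x_n=d\}$ and $\Lambda=T\cap\Z^{n+1}$. The letter $a$ denotes lattice points, and $\pair{\ }{\ }$ is the standard bilinear form. Let $\cS$ be a subdivision of $T$ into convex lattice polytopes. These polytopes and all their faces are the {\it cells} of $\cS$. A collection $A\in\C^\Lambda$ is {\it non-degenerate} if for no cell $\del$ does the polynomial $F_\del=\sum_{a\in\del}A_az^a$ have a singular zero in $(\C^*)^{n+1}$. We fix such an $A$.

Write $z_j=\sqrt{x_j}\,e^{i\theta_j}$, and regard $\C P^n$ as the quotient of the sphere $\Sigma=\{z:x\in T\}$ by $S^1$. The points with $x$ in the relative interior of a cell $\del$ form a smooth {\it stratum} $O_\del\subset\C P^n$. The strata with $\dim\del=n$ are open, and their union is dense.

The moment map of a cell is
$$\mu_\del(u)=\sum_{a\in\del}e^{\pair au}a,\qquad u\in\R^{n+1}.$$
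It induces a diffeomorphism of $\R^{n+1}/\del^\perp$ onto the relative interior of the cone $\R_+\del$. The same holds for the map $\mu^\kappa_\del$ whose terms carry weights $\kappa_a>0$ \cite[4.2]{Fu}. The {\it C-hypersurface} $M=M(\cS,A)$ is the closure in $\C P^n$ of the set
$$\{(\mu_\sig(u),\theta):\ \sig\in\cS,\ \dim\sig=n,\ \mu_\sig(u)\in T,\ F_\sig(e^{u+i\theta})=0\}.$$
It is {\it real} if $A$ is real, and then $\R M=M\cap\R P^n$.

\begin{remark}\label{conv}
In \cite{IS} the space of pairs $(x,\theta)$ is identified with $\C P^n$ through the moment map of $T$. The hypersurface considered there is thus $\Phi_0^{-1}(M)$, where
$$\Phi_\tau(x,\theta)=\left(\frac{\sum_{a\in\Lambda}\kappa_ar^a\,a}{\sum_{a\in\Lambda}\kappa_ar^a},\ \theta\right),\quad
r_j=\frac{x_j}{\sqrt{\tau+(1-\tau)x_j}},\quad \kappa_a=\left(\frac{d!}{a_0!\cdots a_n!}\right)^{\tau}.$$
The difference is harmless. The maps $\Phi_\tau$, $0\le\tau\le1$, form a tame equivariant isotopy with $\Phi_1=\mathrm{id}$. For $\tau>0$ they are diffeomorphisms, since they are so over each open face of $T$ and multiply each $x_j$ by a positive smooth function. Hence $\Phi_\tau^{-1}$, with $\tau>0$ small, carries a smoothing close to $M$ to a smoothing close to $\Phi_0^{-1}(M)$. For the trivial subdivision, $\Phi_0^{-1}(M)$ is the algebraic hypersurface $F_T=0$.
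\end{remark}

\subsection{Inverse of the moment map}

Define $\lam:\R_+^{n+1}\to\R_+^\Lambda$ by $\lam(0)=0$ and
$$\lam_a(\mu_\del(u))=e^{\pair au}\quad(a\in\del),\qquad \lam_a(\mu_\del(u))=0\quad(a\notin\del).$$
Then $\sum\lam_a(x)a=x$. In particular $\lam_a(x)=0$ if $x_j=0<a_j$ for some $j$. Extend $\lam$ to $\R^{n+1}$ by $\lam(x)=\lam(x_+)$, where $x_+$ has coordinates $\max(x_j,0)$. The weighted version is defined by $\lam^\kappa_a(\mu^\kappa_\del(u))=\kappa_ae^{\pair au}$ for $a\in\del$.

For $l\in\R_+^\Lambda$ and $\xi\in\C^{n+1}$ put
$$l\cdot\xi=(l_a\pair a\xi)_{a\in\Lambda},\qquad Q_l\xi=\sum_al_a\pair a\xi a.$$
The matrix $Q_l$ is real, symmetric and positive semidefinite. Its image is spanned by the points $a$ with $l_a>0$.

\begin{lemma}\label{lip}
There is a constant $C=C(n,d)$ such that $\lam$ is $C$-Lipschitz and, wherever $\lam$ is differentiable,
\begin{equation}\label{est}
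|D\lam(x)\,Q_l\xi-l\cdot\xi|\le C\,|\xi|\,|l-\lam(x)|\qquad\text{for all }l,\ \xi.
\end{equation}
The same constant serves for all the maps $\lam^\kappa$.
\end{lemma}

\begin{proof}
We may assume that $\xi$ is real. The weights play no role in the argument. Along the curve $s\mapsto x-x_++\sum\lam_a(x)e^{s\pair a\xi}a$, the function $\lam_a$ equals $\lam_a(x)e^{s\pair a\xi}$. Therefore
\begin{equation}\label{ode}
D\lam(x)\,Q_{\lam(x)}\xi=\lam(x)\cdot\xi.
\end{equation}
The numbers $\pair a\xi$, $a\in\Lambda$, have finitely many possible sign patterns. For each pattern fix a vector $\xi'$ realizing it, with all nonzero $|\pair a{\xi'}|\ge1$. Then for all $l$ and $\xi$
\begin{equation}\label{dikin}
\sum_al_a|\pair a\xi|\le\sum_al_a\pair a\xi\pair a{\xi'}=\pair{Q_l\xi}{\xi'}\le C\,|Q_l\xi|.
\end{equation}
Inside the cone over an $n$-cell $\sig$ the matrix $Q_{\lam(x)}$ is invertible. By (\ref{ode}) and (\ref{dikin}), $\lam$ is $C$-Lipschitz on this open convex cone.

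Its continuous extension to the closed cone is again $\lam$. Indeed, let $\del$ be a face of $\sig$, and let $\pair\cdot v$ vanish on $\del$ and be positive on $\sig\setminus\del$. As $s\to+\infty$ we have $\mu_\sig(u-sv)\to\mu_\del(u)$ and $\lam(\mu_\sig(u-sv))\to\lam(\mu_\del(u))$. So $\lam$ is $C$-Lipschitz on each closed cone, hence on the orthant, hence on $\R^{n+1}$.

Finally, $D\lam(x)Q_l\xi-l\cdot\xi$ is linear in $l$, has coefficients $O(|\xi|)$, and vanishes at $l=\lam(x)$. This gives (\ref{est}) after enlarging $C$.
\end{proof}

\subsection{The equation and its stability}

Consider the continuous function
$$f(z)=\sum_{a\in\Lambda}A_a\lam_a(x)e^{i\pair a\theta}.$$
Since $f(e^{i\phi}z)=e^{id\phi}f(z)$, its restriction to $\Sigma$ is a section of $L=\mathcal O(d)$ over $\C P^n$. Over a cell $\del$,
\begin{equation}\label{piece}
f(\mu_\del(u),\theta)=F_\del(e^{u+i\theta}).
\end{equation}

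\begin{definition}
A family $f_t=\sum A^t_a\lam^t_a(x)e^{i\pair a\theta}$ {\it approximates} $f$ as $t\to0$ if
\begin{itemize}
\item each $\lam^t_a$ is continuous, is smooth on the relative interior of each cone $\R_+\del$, and vanishes where $x_j=0<a_j$ for some $j$;
\item $A^t\to A$, and $\lam^t\to\lam$ uniformly on $T$;
\item for every $x^0\in T$ and every $\xi$, with $l=\lam(x^0)$,
\begin{equation}\label{approx}
D\lam^t(x)\,Q_l\xi\to l\cdot\xi
\end{equation}
as $t\to0$ and $x\to x^0$ within the interiors of the $n$-cells.
\end{itemize}
\end{definition}

By Lemma \ref{lip}, the choice $\lam^t=\lam$ is allowed.

\begin{proposition}\label{stab}
One has $M=\{f=0\}$. Let $f_t$ approximate $f$. Then for small $t$ the restriction of $f_t$ to each stratum vanishes transversally, and an isotopy of $\C P^n$ takes $M$ to $\{f_t=0\}$. This isotopy restricts to a smooth isotopy of each stratum, tends uniformly to the identity as $t\to0$, and is equivariant if the coefficients are real. In particular it is tame.
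\end{proposition}

\begin{proof}
{\it Step 1.} Let $p=(x^0,\theta^0)\in O_\del$ be a zero of $f$. Fix $j$ with $x^0_j>0$. We use the slice $\theta_j=0$ of $\Sigma$ as a chart of $\C P^n$ trivializing $L$. Put $l=\lam(x^0)$ and
\begin{equation}\label{w}
w=\sum_aA_al_ae^{i\pair a{\theta^0}}a.
\end{equation}
This is the logarithmic gradient of $F_\del$ at a zero, so $w\ne0$. The sum of its coordinates is $d\cdot f(p)=0$. Choose $v$ with $\pair wv=1$. For $\zeta\in\C$ define real vectors $\xi,\eta$ by
$$\xi+i\eta\in\zeta v+\C\cdot(1,\dots,1),\qquad\pair{x^0}\xi=0,\qquad\eta_j=0,$$
and let $V_\zeta$ be the vector field with constant components $(Q_l\xi,\eta)$ in the coordinates $(x,\theta)$.

The vector $Q_l\xi$ lies in the linear span of $\del$ and has coordinate sum $d\pair{x^0}\xi=0$, so it is parallel to $\del$. Hence near $p$ the fields $V_\zeta$ are smooth, commute, and have flows that preserve the strata. By (\ref{piece}), $V_\zeta f(p)=\pair w{\xi+i\eta}=\zeta$. By (\ref{approx}), $V_\zeta f_t(q)\to\zeta$ as $t\to0$ and $q\to p$ within the open strata.

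Take a small flow box $D\times B$ of these fields, with coordinates $(\zeta,y)$ centered at $p$. Each disc $D\times\{y\}$ lies in one stratum. For $g=f$, and for $g=f_t$ with $t$ small,
\begin{equation}\label{box}
\zeta\mapsto g(\zeta,y)-\zeta\quad\text{is $\tfrac14$-Lipschitz for every }y.
\end{equation}
Indeed, this holds for the discs in open strata, and for the others by continuity. By the contraction principle, $f(\cdot,y)$ has a zero which tends to $0$ with $y$. So $p$ is a limit of zeros in open strata, and (\ref{piece}) gives $M=\{f=0\}$.

{\it Step 2.} Cover $M$ by such boxes $U_1,\dots,U_N$. For small $t$ they contain all zeros of $f_t$, so (\ref{box}) gives the transversality. Choose smooth $\rho_k\ge0$ with compact support in $U_k$ such that $\sum\rho_k\le1$, with equality near $M$. Put
$$g_k=f+(\rho_1+\dots+\rho_k)(f_t-f).$$
Then $g_0=f$, and for small $t$ the sections $g_N$ and $f_t$ have the same zeros.

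For $s\in[0,1]$ the section $g=(1-s)g_{k-1}+sg_k$ is uniformly close to $g_{k-1}$ and equals it outside the support of $\rho_k$. For small $t$ it satisfies (\ref{box}) in $U_k$ with the constant $\frac12$. By the contraction principle, the disc through any $q\in U_k$ contains exactly one point $\varphi_s(q)$ with
$$g(\varphi_s(q))=g_{k-1}(q).$$
This point is close to $q$, and equals $q$ outside the support of $\rho_k$. It depends on $(s,q)$ continuously, and smoothly along strata by the implicit function theorem. Exchanging $g$ and $g_{k-1}$ gives the inverse map. Thus $\varphi_s$, extended by the identity, is an isotopy taking the zeros of $g_{k-1}$ to those of $g_k$. Compose these $N$ isotopies.

{\it Step 3.} Let the coefficients be real. If $p$ is real, so is $w$. Take $v$ real. Then $\conj$ sends $V_\zeta$ to $V_{\bar\zeta}$, and the box can be chosen invariant. If $p$ is not real, use as $U_k$ a disjoint pair of conjugate boxes. With invariant $\rho_k$, the map $\varphi_s$ commutes with $\conj$ by uniqueness.
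\end{proof}

\section{Topology of complex C-hypersurfaces}

\subsection{The Viro theorem and C-curves}

This subsection proves (iv) and is not used later. Call a refinement $\cS$ of a subdivision $\cS_0$ {\it convex} if there is a continuous function $\nu:T\to\R$ whose restriction to each $n$-cell of $\cS_0$ is convex and piecewise linear, with cells of $\cS$ as its domains of linearity. A convex subdivision is a convex refinement of the trivial one.

\begin{theorem}\label{viro}
In this situation, put $B_a=A_at^{\nu(a)}$. For small $t>0$ the collection $B$ is non-degenerate for $\cS_0$, and $M(\cS,A)$ is tame isotopic to $M(\cS_0,B)$, equivariantly if $A$ is real.
\end{theorem}

\begin{proof}
Let $\lam^t$ be the map $\lam^\kappa$ of $\cS_0$ with the weights $\kappa_a=t^{\nu(a)}$, and put $f_t=\sum A_a\lam^t_ae^{i\pair a\theta}$. Let $\sig\subset\sig_0$ be $n$-cells of $\cS$ and $\cS_0$. There is a vector $v$ with $\nu=\pair\cdot v$ on $\sig$ and $\nu>\pair\cdot v$ on $\sig_0\setminus\sig$. For $x=\mu_\sig(u)$, $x_t=\mu^\kappa_{\sig_0}(u-v\log t)$ and $a\in\sig_0$ we get
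$$\lam^t_a(x_t)=t^{\nu(a)-\pair av}e^{\pair au}\to\lam_a(x),$$
and hence $x_t\to x$. The maps $\lam^t$ are uniformly Lipschitz and such points $x$ are dense, so $\lam^t\to\lam$ uniformly on $T$. By (\ref{est}), $f_t$ approximates $f$, and Proposition \ref{stab} applies.

For $\del\in\cS_0$ one has $f_t(\mu^\kappa_\del(u),\theta)=\sum_{a\in\del}B_ae^{\pair a{u+i\theta}}$. So $B$ is non-degenerate, and $\{f_t=0\}$ is the image of $M(\cS_0,B)$ under the map
$$(x,\theta)\mapsto\left(\frac{\sum\kappa_a\lam^1_a(x)a}{\sum\kappa_a\lam^1_a(x)},\ \theta\right).$$
For any positive weights this map is a tame equivariant homeomorphism, and moving the weights to $1$ joins it to the identity.
\end{proof}

For trivial $\cS_0$ this is Viro's theorem, by Remark \ref{conv}.

\begin{corollary}\label{curves}
For $n=2$, $M$ is tame isotopic to an algebraic curve of degree $d$.
\end{corollary}

\begin{proof}
By Proposition \ref{stab} the non-degenerate $A$ form an open set, on which the tame isotopy class of $M(\cS,A)$ is locally constant. This set is connected, because by Bertini's theorem it contains a dense Zariski open set. So the class depends only on $\cS$. By Theorem \ref{viro} it does not change under convex refinements.

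Lift $\Lambda$ by a generic small perturbation $\nu$ of $|a|^2$. The lower convex hulls over the cells refine $\cS$ to a triangulation with vertex set $\Lambda$. Suppose that the piecewise linear interpolation of $\nu$ is not convex across some edge. Then the two adjacent triangles form a strictly convex quadrangle, since every lifted point is a vertex of the lower hull of all of them. Both triangulations of the quadrangle give convex refinements of the subdivision with this edge erased. So we may flip the edge, and this lowers the interpolation. After finitely many flips we reach a convex triangulation.
\end{proof}

\subsection{Smoothing and almost complex structure}\label{smooth}

Choose a smooth function $\psi\ge0$ of integral $1$ supported in $(1,2)^{n+1}$, and put
$$\lam^\eps(x)=\int\lam(x-\eps y)\psi(y)\,dy,\qquad f_\eps=\sum_aA_a\lam^\eps_a(x)e^{i\pair a\theta}.$$
If $a_j>0$, then $\lam^\eps_a$ vanishes for $x_j<\eps$. So $f_\eps$ is smooth on $\C^{n+1}$. Since $\lam$ is Lipschitz, $D\lam^\eps$ is the corresponding average of $D\lam$. Averaging (\ref{est}) shows that $f_\eps$ approximates $f$. Let $M_{sm}\subset\C P^n$ be the zero set of $f_\eps$ for a small $\eps$.

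\begin{proposition}\label{sympl}
For small $\eps$ one has $|\dbar f_\eps|<|\partial f_\eps|$ along $M_{sm}$. In particular, $M_{sm}$ is symplectic for the Fubini--Study form.
\end{proposition}

\begin{proof}
First work in $\C^{n+1}$, and put $w_\eps=-i\,\partial_\theta f_\eps$. The operators $z_j\partial_{z_j}$ and $\bar z_j\partial_{\bar z_j}$ equal $x_j\partial_{x_j}\mp\frac i2\partial_{\theta_j}$. So on $(\C^*)^{n+1}$
\begin{equation}\label{bracket}
|\partial f_\eps|^2-|\dbar f_\eps|^2=2\real\pair{\partial_xf_\eps}{\overline w_\eps}.
\end{equation}
Let $p\in\Sigma$ be a zero of $f$, with $l$ and $w$ as in (\ref{w}). The vector $\overline w$ is a combination of the points $a$ with $l_a>0$, so $\overline w=Q_l\xi$ for some $\xi\in\C^{n+1}$. Let $(\eps,z)\to(0,p)$, with $z$ over the open strata. Then $w_\eps\to w$, while $\partial_xf_\eps$ stays bounded by Lemma \ref{lip}. By (\ref{approx}),
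$$\pair{\partial_xf_\eps}{\overline w_\eps}=\pair{\partial_xf_\eps}{Q_l\xi}+o(1)\ \to\ \pair w\xi=\sum_al_a|\pair a\xi|^2>0.$$
By density and compactness, for small $\eps$ the left side of (\ref{bracket}) is positive at every zero $z\in\Sigma$ of $f_\eps$.

This quantity is the sum of contributions from the line $\C z$ and from its orthogonal complement, which is the tangent space of $\C P^n$. The first contribution is zero, because $df_\eps$ kills the vector $iz$.
\end{proof}

\begin{proof}[Proof of part (i)]
Proposition \ref{stab} provides the isotopy. As the transversal zero set of a section of $L$, the manifold $M_{sm}$ is oriented and dual to $c_1(L)$. In the real case $\R M_{sm}$ is likewise dual to $w_1$ of the real part of $L$.

Let $\ell:T\C P^n\to L$ be a complex linear bundle map over $M_{sm}$ whose Hermitian product with $\partial f_\eps$ has positive real part, for instance $\ell=\partial f_\eps$. For $0\le s\le1$ the map $(1-s)df_\eps+s\ell$ is onto, because its complex linear part is larger than its antilinear part. The kernels join $TM_{sm}$ to the field of complex hyperplanes $\ker\ell$.

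In the real case, choose $\ell$ equivariant and equal to $df_\eps$ on $T\R P^n$. Then the kernels have a fixed intersection with $T\R P^n$. This choice is possible: at a real point it gives $|\ell-\partial f_\eps|=|\dbar f_\eps|<|\partial f_\eps|$, and the condition on $\ell$ is open and convex.

Finally, write the complex structure of $\C P^n$ as $J=J'+J''$, where $J'$ is block diagonal and $J''$ is off-diagonal for the splitting $TM_{sm}\oplus TM_{sm}^\perp$. Both parts are skew, and $J'$ is invertible because both summands are symplectic. From $J^2=-1$ we get $J'J''+J''J'=0$. So $(J'+sJ'')^2=J'^2+s^2J''^2$ is negative definite. Extend the splitting to a small neighborhood of $M_{sm}$, and let $\rho$ be a cutoff function supported there and equal to $1$ on $M_{sm}$. Take both invariant in the real case. The orthogonal factor in the polar decomposition of $J-s\rho J''$, $0\le s\le1$, is the required deformation.
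\end{proof}

From now on we replace $M$ by $M_{sm}$. The isomorphism $TM\cong\ker\ell$ makes $M$ almost complex, with $\conj$ antiholomorphic in the real case, and $TM\oplus L\cong T\C P^n|_M$. If $h$ is the hyperplane class, then, exactly as for $M'$,
\begin{equation}\label{chern}
c(M)=\frac{(1+h)^{n+1}}{1+dh},\qquad h^{n-1}[M]=d.
\end{equation}

\subsection{Lefschetz theorem}

Let $Z$ be a submanifold of codimension $2$, closed in a manifold $W$. Denote by $\widehat W$ the result of cutting $W$ along $Z$, that is, of replacing $Z$ by its normal circle bundle. Call $Z$ {\it $k$-taut} in $W$ if, up to homotopy, $\widehat W$ is obtained from $\partial\widehat W$ by attaching cells of dimension $\ge k$.

\begin{lemma}\label{torus}
If $\dim\del=k$, then $M\cap O_\del$ is $k$-taut in $O_\del$.
\end{lemma}

\begin{proof}
We may assume $k>0$. The smoothing isotopy is smooth on $O_\del$, so we may also use the original equation (\ref{piece}). Write $F_\del$ as a monomial times $P(z^{e_1},\dots,z^{e_k})$, where $e_1,\dots,e_k$ is a basis of the integer vectors parallel to $\del$. The functions $e^{\pair{e_j}{u+i\theta}}$ present $O_\del$ as the product of $(\C^*)^k$ and a compact torus, and $M\cap O_\del$ is the preimage of $Z=\{P=0\}$. It remains to show that $Z$ is $k$-taut in $(\C^*)^k$.

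Let $P=\sum P_az^a$ have Newton polytope $\Delta\subset\R^k$. Take an interior point $b\in\Delta$ and put $G=Pz^{-b}$. The function $|G|$ is single-valued. In the flat metric of the logarithmic coordinates, its gradient has length
$$|G'|=\Big|\sum_aP_az^a(a-b)\Big|\Big/|z^b|.$$
We claim that $|G'|\to\infty$ at infinity. Consider a sequence leaving every compact set. By continuity of $\lam$, along a subsequence the normalized vectors $(z^a/\sum_{a'\in\Delta}|z^{a'}|)_{a\in\Delta}$ converge to a vector supported on a proper face $\Gamma$, and proportional there to $(z_*^a)$ for some $z_*\in(\C^*)^k$. Suppose that $\sum_{a\in\Gamma}P_az_*^a(a-b)=0$. Since $b$ is outside the affine span of $\Gamma$, this forces $\sum_\Gamma P_az_*^a=0$, and then $\sum_\Gamma P_az_*^aa=0$. That contradicts non-degeneracy. So near infinity $|G'|\ge\mathrm{const}\cdot\sum|z^{a-b}|$, which proves the claim.

The critical points of $|G|$ outside $Z$ form the fiber over $b$ of the algebraic map $z\mapsto(z_j\partial_jP/P)_j$. The critical values of this map lie in a proper algebraic subset of $\C^k$. So for generic real $b$ the critical points are non-degenerate and finite in number. Their index is $k$, because $\log|G|$ is pluriharmonic.

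Near $Z$ a branch of $G$ is a local coordinate, and $\arg G$ is constant along the gradient of $|G|$. So the gradient lifts to a smooth field on the cut torus, transversal to the boundary $|G|=0$. By the claim, no trajectory escapes to infinity while $|G|$ stays bounded. Morse theory now builds the cut torus from its boundary by attaching $k$-cells.
\end{proof}

\begin{proposition}\label{lef}
$M$ is $n$-taut in $\C P^n$.
\end{proposition}

\begin{proof}
Add the strata one at a time, in order of decreasing $\dim\del$. Every partial union $W$ is open, and its last stratum $O=O_\del$ is closed in it. Put $k=\dim\del$. Since $\dim O\le k+n$, the codimension $r$ of $O$ is at least $n-k$.

By Proposition \ref{stab}, $M$ is transversal to $O$. So $\widehat O$ has a closed tubular neighborhood $N$ in $\widehat W$, which is a $D^r$-bundle meeting $\partial\widehat W$ in its restriction to $\partial\widehat O$. Build $\widehat W$ from $\partial\widehat W$ in two stages. First attach the closure of $\widehat W\setminus N$. By induction, applied to $W\setminus O$, this takes only cells of dimension $\ge n$. Then attach $N$. This takes one cell $e\times D^r$ for each cell $e$ of the pair $(\widehat O,\partial\widehat O)$. By Lemma \ref{torus} these cells have dimension at least $k+r\ge n$.
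\end{proof}

\begin{corollary}\label{pi}
Up to homotopy, $\C P^n$ is obtained from $M$ by attaching cells of dimension $\ge n$. Part (ii) of the Main Theorem holds.
\end{corollary}

\begin{proof}
Let $X$ be $\C P^n$ cut along $M$. Then $\C P^n$ is $X$ glued to $M$ by the projection $\partial X\to M$, which gives the first claim. Hence $M$ is connected, and simply connected for $n>2$.

The group $\pi_1(X)$ is normally generated by a fiber of the oriented circle bundle $\partial X\to M$. This fiber is central in $\pi_1(\partial X)$, and $\pi_1(\partial X)\to\pi_1(X)$ is onto since $n\ge2$. So $\pi_1(X)$ is cyclic. It therefore equals $H_1(X)$, which is the cokernel $\Z/d$ of the map $H_2(\C P^n)\to\Z$ given by intersection with $M$.
\end{proof}

\begin{proof}[Proof of part (iii)]
Put $m=n-1$. The map $H_i(M)\to H_i(\C P^n)$ is bijective for $i<m$ and onto for $i=m$. Poincar\'e duality then determines $H_i(M)$ for $i>m$, and shows that $H_m(M)$ is free. Its rank is determined by $\chi(M)=c_m[M]$, hence by (\ref{chern}). Thus $H_*(M)\cong H_*(M')$.

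Let $m$ be even. By Hirzebruch's signature theorem, (\ref{chern}) determines the signature. The middle Wu class is a universal polynomial in the Chern classes modulo $2$. So it equals $\beta h^{m/2}$, with the same $\beta\in\Z/2$ for $M$ and $M'$. The surjectivity above gives $h^{m/2}\ne0$ modulo $2$, so the form is even exactly when $\beta=0$. The two forms therefore have the same rank, signature and parity.

These invariants determine a unimodular form which is indefinite or of rank $\le2$ \cite{MH}. The form of $M'$ has rank $\le2$ for $d\le2$. For $d\ge3$ it is indefinite by the Hodge--Riemann relations: $h^{m/2}$ has positive square, and there are nonzero primitive classes of type $(p,m-p)$ for the odd $p\in\{m/2-1,m/2\}$ \cite{Gr}.

For $n=3$ apply Freedman's theorem \cite{FQ}: closed simply connected smooth $4$-manifolds with isomorphic intersection forms are homeomorphic.
\end{proof}

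\subsection{Double coverings}

For even $d$, let $Y$ be the subset $y^2=f_\eps$ of the total space of $\mathcal O(d/2)$. It is the double covering of $\C P^n$ ramified along $M$. Let $Y'$ be the corresponding covering for $M'$.

\begin{proposition}\label{double}
$Y$ is a simply connected almost complex manifold, and $H_*(Y)\cong H_*(Y')$. For even $n$ the intersection forms of $Y$ and $Y'$ are isomorphic. In the real case the involutions $y\mapsto\pm\bar y$ are antiholomorphic.
\end{proposition}

\begin{proof}
Put $g=y^2-f_\eps$. Along $Y$ the maps $\partial g+s\dbar g$, $0\le s\le1$, are onto. This is seen in the fiber direction if $y\ne0$, and follows from Proposition \ref{sympl} if $y=0$. As before, we obtain an almost complex structure, reversed by both involutions, with
$$c(Y)=\frac{(1+h)^{n+1}(1+dh/2)}{1+dh},\qquad h^n[Y]=2.$$
The group $\pi_1(Y\setminus M)\subset\Z/d$ is generated by the square of the meridian, which is contractible in $Y$. So $\pi_1(Y)=0$.

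The cells of Proposition \ref{lef} lift to the covering. Hence $H_i(Y,M)=0$ for $i<n$, and $H_n(Y,M)\to H_n(\C P^n,M)$ is onto. By the five lemma, $H_i(Y)\to H_i(\C P^n)$ is bijective for $i<n$ and onto for $i=n$. Now the proof of (iii) applies with $m=n$. Here $Y'$ is a quadric for $d=2$, and has the required primitive classes for $d\ge4$ \cite{Sb}.
\end{proof}

\section{Topology of real C-hypersurfaces}

\subsection{Classical restrictions}

Denote by $b_*$ the total Betti number over $\Z/2$. The following facts are due to Smith, Rokhlin, Gudkov--Krahnov and Kharlamov; see \cite{DK,Wi}. We recall the argument to show that it does not need integrability.

\begin{proposition}\label{classic}
Let $Z$ be a closed almost complex manifold with an antiholomorphic involution $\iota$, and let $\R Z$ be the fixed point set. Then $b_*(\R Z)=b_*(Z)-2\alpha$ with an integer $\alpha\ge0$. Suppose also that $\dim_\R Z=4k$ and that $H_*(Z)$ is free and vanishes in odd degrees. Then, modulo $16$, the difference $\chi(\R Z)-\sign Z$ is $0$ if $\alpha=0$ and $\pm2$ if $\alpha=1$.
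\end{proposition}

\begin{proof}
The first claim is the Smith inequality and congruence. The normal bundle of $\R Z$ is $J(T\R Z)$, so the Atiyah--Singer formula \cite{AS} for the signature of $\iota$ reads
\begin{equation}\label{as}
\sign\iota=(-1)^k\chi(\R Z).
\end{equation}
Thus $\sign Z-\chi(\R Z)=2\sign E$, where $E\subset H^{2k}(Z)$ is the $(-1)^{k+1}$-eigenlattice of $\iota^*$. The Wu class lifts to a polynomial in the Chern classes, which lies in the other eigenlattice. So $E$ is even. Further, $|\det E|=2^r$, where $r$ is the rank of $1+\iota^*$ on $H^{2k}(Z;\Z/2)$, and $r\le\alpha$ by Smith theory. An even lattice has signature $0$ modulo $8$ if $r=0$, and $\pm1$ modulo $8$ if $r=1$.

It remains to see that $\sign E\equiv\alpha\bmod2$. This follows from two congruences modulo $4$. Poincar\'e duality gives $b_*(\R Z)\equiv(-1)^k\chi(\R Z)$. Integrality and symmetry of the $\chi_y$-genus \cite{Hi} give $b_*(Z)=\chi(Z)\equiv(-1)^k\sign Z$.
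\end{proof}

\subsection{Harnack inequalities and congruences}

Let $M$ be real. In this subsection homology has coefficients in $\Z/2$. For even $n$ and $d$, the sign of $f_\eps$ divides $\R P^n$ into halves $\R M_\pm$ with common boundary $\R M$. They are covered by the fixed point sets $\R Y_\pm$ of the two involutions of $Y$. The map $H_i(\R M_\pm)\to H_i(\R P^n)$ is nonzero exactly for $0\le i\le r_\pm$, where $r_++r_-=n-1$ by duality. Since $n$ is even, we may label the halves so that $r_->r_+$. In the terms of \cite{IS}, $\R M_-$ contains the principal component.

Let $\omega$ be $d/2$ times the generator of $H^1(\R P^n)$. Let $K_\pm\subset H_*(\R M_\pm,\R M)$ be the common kernel of $\frown\omega$ and of the boundary map. Put $\operatorname{def}(\R M)=\dim K_-$.

\begin{theorem}\label{harnack}
One has $b_*(\R M)=b_*(M')-2\alpha$ with an integer $\alpha\ge0$. If $n$ and $d$ are even, then
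\begin{align*}
b_*(\R Y_+)&=b_*(Y')-2(\alpha+1),\\
b_*(\R Y_-)&=b_*(Y')-2(\alpha+1-\operatorname{def}(\R M))\le b_*(Y').
\end{align*}
\end{theorem}

\begin{proof}
The first claim and the last inequality follow from Proposition \ref{classic}, since $b_*(M)=b_*(M')$ and $b_*(Y)=b_*(Y')$. The Smith sequence of the deck transformation gives $b_*(\R Y_\pm)=b_*(\R M)+2\dim K_\pm$ (see \cite{DK}). The space $K_+$ lies in the image of $H_*(\R M_+)$ in $H_*(\R M_+,\R M)=H_*(\R P^n,\R M_-)$. This image is zero because $r_+<r_-$. Finally, $b_*(Y)=\chi(Y)=2(n+1)-\chi(M)=b_*(M)+2$.
\end{proof}

\begin{theorem}\label{congr}
For odd $n$,
$$\chi(\R M)-\sign M'\equiv\begin{cases}0&\text{if }\alpha=0,\\ \pm2&\text{if }\alpha=1\end{cases}\pmod{16}.$$
For even $n$ and $d$,
$$\chi(\R M_-)-\tfrac12\sign Y'\equiv\begin{cases}0&\text{if }\alpha=\operatorname{def}(\R M)-1,\\ \pm1&\text{if }\alpha=\operatorname{def}(\R M)\end{cases}\pmod 8,$$
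and $\chi(\R M_+)\equiv\frac12\sign Y'\pm1\pmod8$ if $\alpha=0$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{classic} to $M$ and to the two involutions of $Y$, using Theorem \ref{harnack} and the equality $\chi(\R Y_\pm)=2\chi(\R M_\pm)$.
\end{proof}

\subsection{Real C-surfaces and C-curves}

\begin{theorem}\label{comessatti}
For $n=3$ one has $2-h^{1,1}(M')\le\chi(\R M)\le h^{1,1}(M')$.
\end{theorem}

\begin{proof}
Split $H^2(M;\R)$ into invariant positive and negative definite subspaces, and let $t_\pm$ be the traces of $\conj^*$ on them. The Lefschetz fixed point formula gives $t_++t_-=\chi(\R M)-2$, and (\ref{as}) gives $t_+-t_-=-\chi(\R M)$. So $\chi(\R M)-1=t_-$. By (iii) and the Hodge index theorem, the negative subspace has dimension $h^{1,1}(M')-1$, and this bounds $|t_-|$.
\end{proof}

Let $n=2$. By (i) and (iii), $M_{sm}$ is a connected invariant smooth surface of degree $d$ and genus $(d-1)(d-2)/2$. Along $\R M_{sm}$ its tangent planes deform equivariantly to the complexified tangent lines of $\R M_{sm}$. These properties are the definition of a flexible curve of degree $d$ \cite{V2}. Hence all restrictions on flexible curves, including those listed in \cite[3.4]{IS}, hold for real C-curves. This completes the proof of the Main Theorem.

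\begin{thebibliography}{99}
\bibitem{Ab} M. Abouzaid, Homogeneous coordinate rings and mirror symmetry for toric varieties, Geom. Topol. 10 (2006).
\bibitem{AS} M. Atiyah, I. Singer, The index of elliptic operators III, Ann. of Math. 87 (1968).
\bibitem{BLR} E. Brugall\'e, L. L\'opez de Medrano, J. Rau, Combinatorial patchworking: back from tropical geometry, arXiv:2209.14043.
\bibitem{DK} A. Degtyarev, V. Kharlamov, Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin, Russian Math. Surveys 55 (2000); arXiv:math/0004134.
\bibitem{Do} S. Donaldson, Symplectic submanifolds and almost-complex geometry, J. Differential Geom. 44 (1996).
\bibitem{ET} A. Esterov, K. Takeuchi, On vanishing theorems for local systems associated to Laurent polynomials, Nagoya Math. J. 231 (2018).
\bibitem{FQ} M. Freedman, F. Quinn, Topology of 4-manifolds, Princeton Univ. Press, 1990.
\bibitem{Fu} W. Fulton, Introduction to toric varieties, Princeton Univ. Press, 1993.
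\bibitem{GSZ} L. Garc\'\i a-Puente, F. Sottile, C. Zhu, Toric degenerations of B\'ezier patches, arXiv:1006.4903.
\bibitem{GKZ} I. Gelfand, M. Kapranov, A. Zelevinsky, Discriminants, resultants, and multidimensional determinants, Birkh\"auser, 1994.
\bibitem{Gr} P. Griffiths, On the periods of certain rational integrals I, II, Ann. of Math. 90 (1969).
\bibitem{Hi} F. Hirzebruch, Topological methods in algebraic geometry, 3rd ed., Springer, 1966.
\bibitem{IS} I. Itenberg, E. Shustin, Viro theorem and topology of real and complex combinatorial hypersurfaces, Israel J. Math. 133 (2003); arXiv:math/0105198.
\bibitem{IS2} I. Itenberg, E. Shustin, Combinatorial patchworking of real pseudo-holomorphic curves, Turkish J. Math. 26 (2002).
\bibitem{La} C. Lawson, Transforming triangulations, Discrete Math. 3 (1972).
\bibitem{MH} J. Milnor, D. Husemoller, Symmetric bilinear forms, Springer, 1973.
\bibitem{No} M. Nori, Zariski's conjecture and related problems, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).
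\bibitem{Ok} M. Oka, On the topology of full non-degenerate complete intersection variety, Nagoya Math. J. 121 (1991).
\bibitem{Sb} J. Steenbrink, Intersection form for quasi-homogeneous singularities, Compositio Math. 34 (1977).
\bibitem{St} G. W. Stewart, On scaled projections and pseudoinverses, Linear Algebra Appl. 112 (1989).
\bibitem{VL} R. Vanderbei, J. Lagarias, I. I. Dikin's convergence result for the affine-scaling algorithm, Contemp. Math. 114 (1990).
\bibitem{V1} O. Viro, Patchworking real algebraic varieties, arXiv:math/0611382.
\bibitem{V2} O. Viro, Progress in the topology of real algebraic varieties over the last six years, Russian Math. Surveys 41 (1986).
\bibitem{Wi} G. Wilson, Hilbert's sixteenth problem, Topology 17 (1978).
\end{thebibliography}
\end{document}
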